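\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Noncommutative complex hypercontractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complex numbers $z$ for which the Mehler operator $z^N$ is a contraction from $L_p$ to $L_q$ over a Clifford algebra, a free semicircular system, or any other Bo\.zejko--Speicher Gaussian algebra, whenever $p\le q$ lie on the same side of $2$. The answer is the Weissler--Epperson set known from Gauss space. The proof combines the Hessian comparison of Qiu and Xiong with a monotone flow in a graded dilation of the algebra. The same flow treats word-length multipliers on free groups and Coxeter groups. A mixed-norm version settles the complex Poisson kernel on the circle for all $1<p\le q<\infty$.
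\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main result}
Let $N$ be the number operator on Gauss space. For $z\in\C$, the Mehler operator $T_z=z^N$ multiplies the Hermite polynomials of degree $k$ by $z^k$. Put
\[
 h_r(w)=(r-1)(\Rea w)^2+(\Ima w)^2,\qquad
 E_{p,q}=\{z\in\C:\ h_q(zw)\le h_p(w)\text{ for all }w\in\C\}.
\]
For $1<p\le q<\infty$, the complex hypercontractivity theorem states that
\begin{equation}\label{classical}
 \norm{T_z}_{L_p\to L_q}\le1\quad\Longleftrightarrow\quad z\in E_{p,q}.
\end{equation}
For real $z$ this is due to Nelson \cite{Nelson}. The case $q=p'$, $z=i\sqrt{p-1}$ is Beckner's form of the sharp Hausdorff--Young inequality \cite{Beckner}. In 1979, Weissler \cite{W79} proved \eqref{classical} outside the ranges $3/2<p\le q<2$ and $2<p\le q<3$. Epperson \cite{Epperson} completed the theorem in 1989; see also \cite{Lieb,Janson}.

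For $-1\le\mu<1$ and a real Hilbert space $H$, let $\Gamma_\mu(H)$ be the Gaussian algebra of Bo\.zejko and Speicher \cite{BS,BKS}. (The parameter $\mu$ is usually called $q$.) It is the Clifford algebra of the Fermi field when $\mu=-1$, and it is generated by a free semicircular system when $\mu=0$. It has a trace and a number operator. Following work of Gross \cite{Gross}, Carlen and Lieb \cite{CL} proved \eqref{classical} for real $z$ and $\mu=-1$ in 1993. Biane \cite{Biane} did the same for $-1<\mu<1$ in 1997.

For complex $z$, we know of two partial results. Take $2<p\le q$. Since $T_z$ is unitary on $L_2$ when $|z|=1$, the real theorem gives the disc $|z|\le(q-1)^{-1/2}$. For $p=q$, Kriegler's optimal angle of analyticity \cite{Kriegler} gives the points $\pm e^{-\zeta}$ with $|\arg\zeta|\le\arccos(1-2/p)$. The set $E_{p,p}$ is a lens bounded by two circular arcs, and these results reach its boundary only at the four points $\pm1$ and $\pm i(p-1)^{-1/2}$. To our knowledge the exact region was unknown, even for fermions and $p=q$. The classical proofs separate one variable from the others by Minkowski's inequality or by conditioning, and this step is unavailable when the variables do not commute.

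\medskip

Our main result is the following.

\begin{theorem}\label{main}
Let $-1\le\mu<1$ and $H\ne0$. Suppose that $1<p\le q\le2$ or $2\le p\le q<\infty$. Then
\[
 \norm{T_z:L_p(\Gamma_\mu(H))\to L_q(\Gamma_\mu(H))}\le1
 \quad\Longleftrightarrow\quad z\in E_{p,q}.
\]
If $p=q$ and $z\in E_{p,p}$, then $T_z$ is a complete contraction.
\end{theorem}

Here complete contraction means that $\mathrm{id}_{M_n}\otimes T_z$ is contractive on $L_p(M_n\otimes\Gamma_\mu(H))$ for all $n$. The theorem includes both ranges left out by Weissler. It does not include $p<2<q$, and that case remains open for noncommutative algebras.

A Clifford algebra with one generator is the two-point space. There the statement is the inequality conjectured in \cite{W79}, which Ivanisvili and Nazarov \cite{IN} proved for $p=q$. We claim no priority for this commutative special case.

\subsection{Proof strategy}
The key idea comes from the proof by Qiu and Xiong \cite{QX} of the sharp Hausdorff--Young inequality on quantum euclidean spaces. They compare the Hessian of $\Phi(Y)=\frac1p\tau(|Y|^p)$ in the directions $B$ and $iB$. They then differentiate a group of isometries twice, and so turn the comparison into the monotonicity of a flow. Hypercontractivity is left aside in their paper.

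We first observe that their comparison implies, for $p\ge2$,
\begin{equation}\label{intro-hess}
 D^2\Phi(Y)[zB,zB]\le D^2\Phi(Y)[B,B],\qquad z\in E_{p,p}.
\end{equation}
Their isometries are modulations, which do not exist in our algebras. We use rotations instead. Replace each generator $s$ by $v_1s^{(1)}+v_2s^{(2)}+v_3s^{(3)}$, where the $s^{(j)}$ belong to three orthogonal copies of $H$ and $v\in\C^3$. Let $\iota_v(f)$ be the resulting Wick polynomial, and put
\begin{equation}\label{flow}
 \mathcal L_t(f)=\norm{\iota_{(\sqrt t,\,z\sqrt{1-t},\,0)}(f)}_p^p,\qquad0\le t\le1.
\end{equation}
This runs from $\norm{T_zf}_p^p$ to $\norm f_p^p$. For commuting Gaussians it is the case $p=q$ of Janson's flow \cite{Janson}. Rotating either of the first two copies into the third does not change the norm. Differentiating these two rotations expresses $\frac d{dt}\mathcal L_t$ as the difference of the two sides of \eqref{intro-hess}.

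To pass from $p=q$ to $p<q$, we apply the maximum principle on a rectangle along which both exponents vary. One vertical side carries the case $p=q$, and the other carries the real $L_2\to L_q$ theorem. Interpolation with harmonically varying exponents, and its use for Mehler operators, go back to Coifman, Cwikel, Rochberg, Sagher and Weiss \cite{CCRSW}.

\subsection{Extension to groups and to the circle}
A \emph{wall length} on a discrete group $G$ is a function $|g|=\#c(g)$, where $G$ acts on a set $\mathcal W$ and $c(g)$ is a finite subset of $\mathcal W$ with
\begin{equation}\label{cocycle}
 c(gh)=c(g)\,\triangle\,g\,c(h).
\end{equation}
Word length on a free group is an example, with $c(g)$ the set of edges between $e$ and $g$ in the Cayley tree. So is word length on a Coxeter group, with $c(g)$ the set of reflections that shorten $g$. On the group von Neumann algebra $L(G)$, put $T_z\lambda_g=z^{|g|}\lambda_g$.

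\begin{theorem}\label{groups}
Let $G$ have a wall length that takes the value $1$.
\begin{enumerate}
\item For $1<p<\infty$, the map $T_z$ is a contraction on $L_p(L(G))$ if and only if $z\in E_{p,p}$. It is then a complete contraction.
\item Suppose also that
\begin{equation}\label{real}
 \norm{T_{(r-1)^{-1/2}}}_{L_2\to L_r}\le1\qquad\text{for all }2\le r<\infty.
\end{equation}
Then \eqref{classical} holds on $L(G)$ for $1<p\le q\le2$ and for $2\le p\le q<\infty$.
\end{enumerate}
\end{theorem}

Condition \eqref{real} holds for $\Z_2*\cdots*\Z_2$ by \cite{JPPPR}. For free groups it was proved for $r\ge4$ in \cite{RX}, and for all $r$ in the recent preprint \cite{XZ}; see the account in \cite{Yao}. That preprint is needed only to apply part (2) to free groups.

For $G=\Z$ we can treat all exponents. Let $\mathcal S_r$ be the Schatten class. Let $P_z$ be the Poisson operator on $\T$, which multiplies the $n$-th Fourier coefficient by $z^{|n|}$.

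\begin{theorem}\label{circle}
Let $1<p\le r\le q<\infty$. Then $P_z$ is a contraction from $L_p(\T;\mathcal S_r)$ to $L_q(\T;\mathcal S_r)$ if and only if $z\in E_{p,q}$. The same is true for scalar functions.
\end{theorem}

For real $z$, the scalar case is due to Weissler \cite{W80}.

\medskip

\noindent\textbf{Organization.}
Section~\ref{sec-pre} introduces graded algebras and their dilations. Section~\ref{sec-hess} derives the Hessian inequalities. Section~\ref{sec-flow} proves that \eqref{flow} is monotone and deduces Theorem~\ref{main}. Sections~\ref{sec-groups} and~\ref{sec-circle} prove Theorems~\ref{groups} and~\ref{circle}. Appendix~\ref{app} contains a mean value identity.

\section{Graded algebras}\label{sec-pre}

\subsection{The operators $T_z$}
Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. A \emph{grading} of $\M$ is a weak$^*$-dense $*$-subalgebra written as $\A=\bigoplus_{k\ge0}\A_k$. We require that $1\in\A_0$, and that the subspaces $\A_k$ are $*$-invariant and mutually orthogonal in $L_2$.

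Let $T_z$ act on $\A_k$ as multiplication by $z^k$. Since $\A$ is dense in $L_p$ for $p<\infty$, norm estimates need only be checked on $\A$. On $L_2$, the operators $T_z$ with $|z|\le1$ are contractions. They depend on $z$ strongly continuously, and holomorphically for $|z|<1$. Moreover $\tau((T_zf)g)=\tau(f\,T_zg)$, so that
\begin{equation}\label{dual}
 \norm{T_z}_{L_p\to L_q}=\norm{T_z}_{L_{q'}\to L_{p'}}.
\end{equation}
The same identity holds for $\mathrm{id}_{M_n}\otimes T_z$.

\begin{lemma}\label{sets}
Let $1<p\le q<\infty$.
\begin{enumerate}
\item $z\in E_{p,q}$ if and only if $|p-2-(q-2)z^2|\le p-q|z|^2$. In particular,
\[
 E_{p,p}=\{z:\ |1-2/p|\,|1-z^2|\le1-|z|^2\}.
\]
\item $E_{p,q}=E_{q',p'}$, and $E_{p,q}\subset E_{r,r}$ for $p\le r\le q$.
\item If $\A_1\neq0$ and $\norm{T_z}_{L_p\to L_q}\le1$, then $z\in E_{p,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $2h_r(w)=r|w|^2+(r-2)\Rea w^2$.

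For the pairing $\Rea(ww')$ on $\C$, the form dual to $h_r$ is $h_{r'}$, and multiplication by $z$ is its own transpose. This gives $E_{p,q}=E_{q',p'}$. The inclusion in (2) holds because $h_r$ increases with $r$.

For (3), choose $s=s^*\in\A_1$ with $\tau(s^2)=1$. Then $\tau(s)=0$, and
\[
 \norm{1+\varepsilon ws}_r=1+\tfrac12\varepsilon^2h_r(w)+O(\varepsilon^3).
\]
Now use $T_z(1+\varepsilon ws)=1+\varepsilon zws$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Graded dilations}

\begin{definition}\label{dilation}
A \emph{graded dilation} of $\M$ is a von Neumann algebra $\widehat\M$ with a faithful normal tracial state, together with linear maps $\iota_v:\A\to\widehat\M$, $v\in\C^3$, that have the following properties.
\begin{enumerate}
\item[(D1)] For $f\in\A_k$, the map $v\mapsto\iota_v(f)$ is a homogeneous polynomial of degree $k$.
\item[(D2)] If $v\in\R^3$ is a unit vector, then $\iota_v$ is a unital trace-preserving $*$-homomorphism.
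\item[(D3)] For $R\in SO(3)$ there is a trace-preserving automorphism $\alpha_R$ of $\widehat\M$ with $\alpha_R\circ\iota_v=\iota_{Rv}$ for all $v\in\C^3$.
\item[(D4)] There is a trace-preserving conditional expectation $\mathbb E$ on $\widehat\M$ with $\mathbb E\circ\iota_{(v_1,v_2,v_3)}=\iota_{(v_1,v_2,0)}$ for all $v\in\C^3$.
\end{enumerate}
\end{definition}

The maps in (D2) preserve all moments, and therefore all $L_p$-norms. If $\M$ has a graded dilation, then so does $M_n\otimes\M$, graded by the spaces $M_n\otimes\A_k$.

We recall the Gaussian algebras from \cite{BS,BKS}. The $\mu$-Fock space is the separated completion of $\bigoplus_{k\ge0}H_\C^{\otimes k}$, where different degrees are orthogonal and
\[
 \langle\xi_1\otimes\cdots\otimes\xi_k,\eta_1\otimes\cdots\otimes\eta_k\rangle
 =\sum_{\pi\in S_k}\mu^{\operatorname{inv}(\pi)}\prod_{j}\langle\xi_j,\eta_{\pi(j)}\rangle.
\]
The algebra $\Gamma_\mu(H)$ is generated by the operators $\ell(\xi)+\ell(\xi)^*$, $\xi\in H$, where $\ell(\xi)$ is the creation operator. Its trace is the vacuum state. For an algebraic tensor $\Xi$, the Wick product $W(\Xi)$ is the unique element that sends the vacuum to $\Xi$. The spaces $\A_k=W(H_\C^{\otimes k})$ form a grading.

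A contraction $V:H\to K$ induces a trace-preserving map $\Gamma_\mu(V)$, given on $\A_k$ by $W(\Xi)\mapsto W(V^{\otimes k}\Xi)$. It is a $*$-homomorphism if $V$ is an isometry, and a conditional expectation if $V$ is an orthogonal projection \cite{BKS}.

\begin{proposition}\label{gauss-dilation}
The algebra $\Gamma_\mu(H)$ has a graded dilation.
\end{proposition}

\begin{proof}
Let $\widehat\M=\Gamma_\mu(H\otimes\R^3)$, and define
\[
 \iota_vW(\xi_1\otimes\cdots\otimes\xi_k)=W\bigl((\xi_1\otimes v)\otimes\cdots\otimes(\xi_k\otimes v)\bigr).
\]
The underlying map on tensors multiplies the Fock seminorm by $|v|^k$, so $\iota_v$ is well defined. Property (D1) is clear. For a real unit vector $v$, the map $\iota_v$ is induced by the isometry $\xi\mapsto\xi\otimes v$, which gives (D2). For (D3) and (D4), take $\alpha_R=\Gamma_\mu(I\otimes R)$ and $\mathbb E=\Gamma_\mu(I\otimes\Pi)$, where $\Pi$ projects onto the first two coordinates.
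\end{proof}

\section{Two Hessian comparison inequalities}\label{sec-hess}
In this section $\tau$ is a faithful normal semifinite trace on $\M$, $2\le r<\infty$, and $\Phi(Y)=\frac1r\tau(|Y|^r)$. Derivatives are taken over $\R$. The function $\Phi$ is twice Fr\'echet differentiable on $L_r(\M)$ by \cite{PSTZ}, and
\begin{equation}\label{first}
 D\Phi(Y)[B]=\Rea\tau(|Y|^{r-2}Y^*B).
\end{equation}
We use the following result, written in our notation.

\begin{lemma}[{\cite[Lemma 3.2]{QX}}]\label{qx}
For $2<r<\infty$ and $Y,B\in L_r(\M)$,
\[
 D^2\Phi(Y)[iB,iB]\le(r-1)\,D^2\Phi(Y)[B,B].
\]
\end{lemma}

Applying it to every complex multiple of $B$ gives \eqref{intro-hess}.

\begin{lemma}\label{rotated}
For $z\in E_{r,r}$ and $Y,B\in L_r(\M)$,
\[
 D^2\Phi(Y)[zB,zB]\le D^2\Phi(Y)[B,B].
\]
\end{lemma}

\begin{proof}
The case $r=2$ is trivial, so let $r>2$. The function $Q(w)=D^2\Phi(Y)[wB,wB]$ is a real quadratic form on $\C$. Hence $Q(w)=a|w|^2+\Rea(bw^2)$ with $a\in\R$ and $b\in\C$.

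Choose $w$ with $|w|=1$ and $bw^2=-|b|$. Lemma~\ref{qx}, applied to $wB$, gives $a+|b|\le(r-1)(a-|b|)$. Thus $|b|\le(1-2/r)a$, and in particular $a\ge0$. By Lemma~\ref{sets}(1),
\[
 Q(1)-Q(z)=a(1-|z|^2)+\Rea\bigl(b(1-z^2)\bigr)
 \ge a\bigl(1-|z|^2-(1-2/r)|1-z^2|\bigr)\ge0.\qedhere
\]
\end{proof}

The next version involves two exponents and is used only in Section~\ref{sec-circle}. As in \cite[Lemma 3.4]{QX}, we split off the component of $B$ along $Y$.

\begin{lemma}\label{two-exponents}
Let $1<p\le r\le q<\infty$, $z\in E_{p,q}$ and $\Theta(Y)=\norm Y_r^q$. For $Y\ne0$ and any $B$,
\[
 D^2\Theta(Y)[zB,zB]\le D^2\Theta(Y)[B,B]
 -\Bigl(1-\frac pq\Bigr)\frac{(D\Theta(Y)[B])^2}{\Theta(Y)}.
\]
\end{lemma}

\begin{proof}
By homogeneity assume $\norm Y_r=1$. Put $c=\tau(|Y|^{r-2}Y^*B)$ and $B_0=B-cY$, so that $\tau(|Y|^{r-2}Y^*B_0)=0$. By \eqref{first}, $D\Phi(wY)[B_0]=0$ for all $w\in\C$. Differentiating in $w$ gives $D^2\Phi(Y)[cY,B_0]=0$. Since $\Phi(wY)=|w|^r/r$, we also have $D^2\Phi(Y)[cY,cY]=h_r(c)$.

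Now $\Theta=(r\Phi)^{q/r}$, so the chain rule gives
\[
 D\Theta(Y)[B]=q\Rea c,\qquad
 D^2\Theta(Y)[B,B]=q\,h_q(c)+q\,D^2\Phi(Y)[B_0,B_0].
\]
The same formula holds with $(zB,zc,zB_0)$ in place of $(B,c,B_0)$. After division by $q$, the assertion becomes
\[
 h_q(zc)+D^2\Phi(Y)[zB_0,zB_0]\le h_p(c)+D^2\Phi(Y)[B_0,B_0].
\]
This follows from the definition of $E_{p,q}$, the inclusion $E_{p,q}\subset E_{r,r}$, and Lemma~\ref{rotated}.
\end{proof}

\section{Monotonicity of the flow}\label{sec-flow}

\subsection{Auxiliary results}
Let $\M$ have a graded dilation. Fix $2\le p<\infty$, $z\in\C$ and $f\in\A$, and let $\Phi(Y)=\frac1p\tau(|Y|^p)$ on $L_p(\widehat\M)$. Write $F(v)=\iota_v(f)$, which is a polynomial on $\C^3$, and put
\[
 V(a,b)=\Phi\bigl(F(a,zb,0)\bigr),\qquad a,b\in\R.
\]

\begin{proposition}\label{derivatives}
Let $a,b>0$, $Y=F(a,zb,0)$ and $B=\partial_3F(a,zb,0)$. Then
\[
 \partial_aV=a\,D^2\Phi(Y)[B,B],\qquad
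 \partial_bV=b\,D^2\Phi(Y)[zB,zB].
\]
\end{proposition}

\begin{proof}
All derivatives of $F$ are evaluated at $(a,zb,0)$. By (D4), $Y$ lies in the range of $\mathbb E$, and hence so does $|Y|^{p-2}Y^*$. Also $\mathbb EF(v)$ does not depend on $v_3$, so $\mathbb E\,\partial_3^2F=0$. It follows from \eqref{first} that
\begin{equation}\label{vanish}
 D\Phi(Y)[w\,\partial_3^2F]=0\qquad(w\in\C).
\end{equation}

The points $(a\cos\phi,zb,a\sin\phi)$ and $(a,zb\cos\phi,zb\sin\phi)$ are images of $(a,zb,0)$ under real rotations. By (D3), $\Phi\circ F$ is constant along both curves. Its second derivatives at $\phi=0$ therefore vanish:
\begin{align*}
 0&=a^2D^2\Phi(Y)[B,B]+a^2D\Phi(Y)[\partial_3^2F]-a\,D\Phi(Y)[\partial_1F],\\
 0&=b^2D^2\Phi(Y)[zB,zB]+b^2D\Phi(Y)[z^2\partial_3^2F]-b\,D\Phi(Y)[z\,\partial_2F].
\end{align*}
The middle terms are zero by \eqref{vanish}. The last terms equal $-a\,\partial_aV$ and $-b\,\partial_bV$.
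\end{proof}

The following proposition passes from equal to unequal exponents. It does not use the dilation.

\begin{proposition}\label{interpolation}
Let $\M$ be a graded algebra that satisfies \eqref{real}. Suppose that $T_z$ is a contraction on $L_r$ whenever $2\le r<\infty$ and $z\in E_{r,r}$. Then $\norm{T_z}_{L_p\to L_q}\le1$ for all $2\le p\le q<\infty$ and $z\in E_{p,q}$.
\end{proposition}

\begin{proof}
We may assume $p<q$, so that $|z|<1$ by Lemma~\ref{sets}(1). Since $T_w$ is contractive on $L_2$ for $|w|\le1$, condition \eqref{real} gives
\begin{equation}\label{disc}
 \norm{T_w}_{L_2\to L_r}\le1\qquad\text{if }|w|^2\le\frac1{r-1},\quad 2\le r<\infty.
\end{equation}

\emph{Step 1: coordinates.} The function $Z(s)=\tanh(s/2)$ maps the strip $|\Ima s|<\pi/2$ onto the unit disc, and the boundary lines into the unit circle. For $s=\sigma+i\theta$ and $Z=Z(s)$,
\begin{equation}\label{coordinates}
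 |Z|^2=\frac{\cosh\sigma-\cos\theta}{\cosh\sigma+\cos\theta},\qquad
 \frac{1-|Z|^2}{|1-Z^2|}=\cos\theta,\qquad
 \frac{1+|Z|^2}{|1-Z^2|}=\cosh\sigma.
\end{equation}
Write $z=Z(s_1)$ with $s_1=\sigma_1+i\theta_1$. The map $T_{-1}$ is contractive on $L_p$, because $-1\in E_{p,p}$. Replacing $z$ by $-z$ if necessary, we may assume $\sigma_1\ge0$.

Put $P=1-2/p$, $Q=1-2/q$ and $c=\cos\theta_1>0$. Square the inequality in Lemma~\ref{sets}(1) and multiply by $(1-P)(1-Q)/4$. The result is
\[
 (1-|z|^2)^2-(Q-P)(1-|z|^4)-PQ\,|1-z^2|^2\ge0.
\]
By \eqref{coordinates} this says $c^2\ge(Q-P)c\cosh\sigma_1+PQ$. Since $Q\ge P\ge0$, we obtain
\begin{equation}\label{condition}
 P\le c,\qquad Q\le Q^*:=c\,\frac{c+P\cosh\sigma_1}{P+c\cosh\sigma_1}.
\end{equation}
If $\sigma_1=0$, then $Q\le c$ and
\[
 |z|^2=\frac{1-c}{1+c}\le\frac{1-Q}{1+Q}=\frac1{q-1},
\]
so the assertion follows from \eqref{disc}. From now on let $\sigma_1>0$.

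\emph{Step 2: the rectangle.} As $d$ runs from $\sigma_1/2$ to $\sigma_1$, the quotient $\sinh(\sigma_1-d)/\sinh d$ goes from $1$ to $0$. By \eqref{condition} we can choose $d$ so that it equals $P/c$. Then $s_1$ belongs to the rectangle
\[
 \mathcal R=\{\sigma+i\theta:\ d\le\sigma\le2d,\ |\theta|\le\pi/2\}.
\]
Our choice means that $\tanh d=c\sinh\sigma_1/(P+c\cosh\sigma_1)$. Hence
\[
 c\,\frac{\cosh(\sigma_1-d)}{\cosh d}=c\,(\cosh\sigma_1-\sinh\sigma_1\tanh d)=Q^*.
\]
Define entire functions
\[
 \alpha(s)=\frac12\Bigl(1-\frac{\sinh(s-d)}{\sinh d}\Bigr),\qquad
 \beta(s)=\frac12\Bigl(1-\frac{\cosh(s-d)}{\cosh d}\Bigr).
\]
Define exponents on $\mathcal R$ by $1/p(s)=\Rea\alpha(s)$ and $1/q(s)=\Rea\beta(s)$, that is,
\[
 1-\frac2{p(s)}=\cos\theta\,\frac{\sinh(\sigma-d)}{\sinh d},\qquad
 1-\frac2{q(s)}=\cos\theta\,\frac{\cosh(\sigma-d)}{\cosh d}.
\]
They lie in $[2,\infty)$, except at the point $s=2d$, where both are infinite. We have $p(s_1)=p$, so $s_1\ne2d$. By \eqref{condition}, $q^*:=q(s_1)$ satisfies $q\le q^*<\infty$.

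At each point $s\ne2d$ of the boundary of $\mathcal R$,
\begin{equation}\label{boundary}
 \norm{T_{Z(s)}}_{L_{p(s)}\to L_{q(s)}}\le1.
\end{equation}
We check this side by side, using \eqref{coordinates}.
\begin{itemize}
\item On the horizontal sides, $p(s)=q(s)=2$ and $|Z(s)|=1$.
\item On the side $\sigma=d$, we have $p(s)=2$ and $|Z(s)|^2=1/(q(s)-1)$, so \eqref{disc} applies.
\item On the side $\sigma=2d$, we have $p(s)=q(s)=r$ with $1-2/r=\cos\theta$, so $Z(s)\in E_{r,r}$.
\end{itemize}

\emph{Step 3: the maximum principle.} Let $f=u|f|$ and $g=u'|g|$ be invertible elements of $\M$ with $\norm f_p=\norm g_{(q^*)'}=1$. Such elements are dense in the two unit spheres, because in a finite von Neumann algebra the polar decomposition can be taken with a unitary factor. Subtract imaginary constants from $\alpha$ and $\beta$ so that they are real at $s_1$. Put
\[
 f_s=u|f|^{p\alpha(s)},\qquad g_s=u'|g|^{(q^*)'(1-\beta(s))},\qquad
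 K(s)=\tau\bigl((T_{Z(s)}f_s)\,g_s\bigr).
\]
The function $K$ is continuous on $\mathcal R$ and holomorphic inside. For $s\neq2d$ we have $\norm{f_s}_{p(s)}=\norm{g_s}_{q(s)'}=1$.

By \eqref{boundary} and H\"older's inequality, $|K|\le1$ on the boundary; at $s=2d$ this follows by continuity. Therefore $|\tau((T_zf)g)|=|K(s_1)|\le1$. This proves $\norm{T_z}_{L_p\to L_{q^*}}\le1$, and $\norm\cdot_q\le\norm\cdot_{q^*}$ since $\tau$ is a state.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{monotone}
Let $\M$ have a graded dilation, and let $2\le p<\infty$, $z\in E_{p,p}$ and $f\in\A$. The function $\mathcal L_t(f)$ in \eqref{flow} is nondecreasing on $[0,1]$, and
\[
 \mathcal L_0(f)=\norm{T_zf}_p^p,\qquad\mathcal L_1(f)=\norm f_p^p.
\]
\end{theorem}

\begin{proof}
The function $\mathcal L_t(f)=pV(\sqrt t,\sqrt{1-t})$ is continuous on $[0,1]$. For $0<t<1$, put $a=\sqrt t$ and $b=\sqrt{1-t}$. Proposition~\ref{derivatives} and Lemma~\ref{rotated} give
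\[
 \frac d{dt}\mathcal L_t(f)=\frac p2\Bigl(\frac{\partial_aV}a-\frac{\partial_bV}b\Bigr)
 =\frac p2\bigl(D^2\Phi(Y)[B,B]-D^2\Phi(Y)[zB,zB]\bigr)\ge0.
\]
By (D1), $\iota_{(0,z,0)}(f)=\iota_{(0,1,0)}(T_zf)$. Both endpoint values now follow from (D2).
\end{proof}

\begin{theorem}\label{general}
Let $\M$ have a graded dilation, and suppose that $\A_1\ne0$.
\begin{enumerate}
\item For $1<p<\infty$, the map $T_z$ is a contraction on $L_p(\M)$ if and only if $z\in E_{p,p}$. It is then a complete contraction.
\item If \eqref{real} holds, then \eqref{classical} holds for $1<p\le q\le2$ and for $2\le p\le q<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity in both parts is Lemma~\ref{sets}(3). For $p\ge2$, sufficiency in (1) is Theorem~\ref{monotone} applied to $M_n\otimes\M$, and sufficiency in (2) then follows from Proposition~\ref{interpolation}. The exponents below $2$ follow from \eqref{dual} and Lemma~\ref{sets}(2).
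\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The algebra $\Gamma_\mu(H)$ has a graded dilation by Proposition~\ref{gauss-dilation}. It satisfies \eqref{real} by \cite{CL} when $\mu=-1$, and by \cite{Biane} when $-1<\mu<1$. Apply Theorem~\ref{general}.
\end{proof}

\section{Groups with walls}\label{sec-groups}

\subsection{A Clifford dilation}
Let $G$ have a wall length, and grade $L(G)$ by $\A_k=\operatorname{span}\{\lambda_g:|g|=k\}$. These spaces are $*$-invariant, because \eqref{cocycle} gives $c(e)=\emptyset$ and $c(g^{-1})=g^{-1}c(g)$.

We attach a random sign to each wall and realize that sign as a Clifford generator. Unlike a classical sign, a Clifford generator can be rotated continuously. Fermionic dilations of multipliers were used earlier by Ricard \cite{Ricard}, and signs are modelled by Clifford generators in \cite{JPPPR}.

\begin{proposition}\label{group-dilation}
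The algebra $L(G)$ has a graded dilation.
\end{proposition}

\begin{proof}
Let $\mathcal C=\Gamma_{-1}(\R^3)$ be the eight-dimensional Clifford algebra, with anticommuting self-adjoint unitary generators $\gamma_1,\gamma_2,\gamma_3$. Let $\mathcal N$ be the tracial tensor product of copies of $\mathcal C$ indexed by $\mathcal W$. For $v\in\C^3$, write $\gamma_w(v)$ for the element $\sum_jv_j\gamma_j$ in the copy with index $w$. Elements with different indices commute.

The group $G$ acts on $\mathcal N$ by permuting the copies. Let $\widehat\M=\mathcal N\rtimes G$, with its canonical unitaries $u_g$ and its canonical trace. Define
\[
 \iota_v(\lambda_g)=\Bigl(\prod_{w\in c(g)}\gamma_w(v)\Bigr)u_g.
\]
This is homogeneous of degree $|g|$ in $v$, which is (D1).

If $v$ is a real unit vector, then the $\gamma_w(v)$ are commuting self-adjoint unitaries. By \eqref{cocycle}, $g\mapsto\iota_v(\lambda_g)$ is a unitary representation of $G$. The trace of $\iota_v(\lambda_g)$ vanishes for $g\ne e$. This gives (D2).

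A rotation $R\in SO(3)$ acts on all copies of $\mathcal C$ at once, by $\gamma_w(v)\mapsto\gamma_w(Rv)$. This action commutes with that of $G$. It therefore extends to $\widehat\M$, fixing each $u_g$, and gives (D3).

Finally, let $\mathbb E_0$ be the trace-preserving expectation of $\mathcal C$ onto the algebra generated by $\gamma_1$ and $\gamma_2$. It sends $\gamma_3$ to $0$. The tensor product of copies of $\mathbb E_0$ commutes with the action of $G$, and its extension to $\widehat\M$ satisfies (D4).
\end{proof}

\subsection{Main result on groups}

\begin{proof}[Proof of Theorem~\ref{groups}]
The length takes the value $1$, so $\A_1\ne0$. Combine Proposition~\ref{group-dilation} with Theorem~\ref{general}.
\end{proof}

For $G=\Z_2$, complete contractivity is a two-point inequality in the Schatten classes:
\[
 \norm{A+zB}_p^p+\norm{A-zB}_p^p\le\norm{A+B}_p^p+\norm{A-B}_p^p,
 \qquad A,B\in\mathcal S_p,\quad z\in E_{p,p}.
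\]
Its scalar case is the theorem of \cite{W79,IN} for $p=q$.

\section{The circle}\label{sec-circle}

\subsection{A mixed-norm functional}
On the circle the variables commute, so we can use a mixed norm as in \cite{Janson,QX}. The role of the heat flow is taken by an ultrahyperbolic equation.

Let $1<p\le r\le q<\infty$ with $r\ge2$, and let $z\in E_{p,q}$. Fix a trigonometric polynomial $f$ with coefficients in $M_n$. Extend it to a polynomial on $\C^2$ by
\[
 u(x)=\sum_{k\ge0}\widehat f(k)(x_1+ix_2)^k+\sum_{k<0}\widehat f(k)(x_1-ix_2)^{|k|}.
\]
Then $\partial_1^2u+\partial_2^2u=0$. On the unit circle $S^1\subset\R^2$ we have $u(x)=f(x)$ and $u(zx)=P_zf(x)$.

For $\varepsilon>0$ and $x,y\in\R^2$, consider the nonzero matrix $Y(x,y)=u(x+zy)\oplus\varepsilon\in M_{n+1}$. Let $R_\phi$ be the rotation of $\R^2$ by the angle $\phi$, and put
\[
 m(x,y)=\norm{Y(x,y)}_r^q,\qquad
 \Psi(x,y)=\frac1{2\pi}\int_0^{2\pi}m(x,R_\phi y)\,d\phi,\qquad
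 \Omega=\Psi^{p/q}.
\]
These functions are positive. They are of class $C^2$, because the Schatten $r$-norm on matrices is $C^2$ away from zero when $r\ge2$.

\begin{proposition}\label{ultra}
We have $\Delta_x\Omega\ge\Delta_y\Omega$ on $\R^2\times\R^2$.
\end{proposition}

\begin{proof}
Let $B_j=\partial_{x_j}Y$. Then $\partial_{y_j}Y=zB_j$ and $\Delta_xY=\Delta_yY=0$. Apply Lemma~\ref{two-exponents} to $B_1$ and $B_2$, and add. With $\kappa=1-p/q\ge0$, this gives
\[
 \Delta_ym\le\Delta_xm-\kappa\,\frac{|\nabla_xm|^2}m.
\]
Average over $\phi$. The operator $\Delta_y$ commutes with rotations. By the Cauchy--Schwarz inequality, $|\nabla_x\Psi|^2/\Psi$ is at most the average of $|\nabla_xm|^2/m$. Hence
\[
 \Delta_y\Psi\le\Delta_x\Psi-\kappa\,\frac{|\nabla_x\Psi|^2}\Psi.
\]
By the chain rule,
\[
 \Delta_y\Omega\le\frac pq\Psi^{-\kappa}\Delta_y\Psi
 \le\frac pq\Psi^{-\kappa}\Bigl(\Delta_x\Psi-\kappa\frac{|\nabla_x\Psi|^2}\Psi\Bigr)
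 =\Delta_x\Omega.\qedhere
\]
\end{proof}

\subsection{Main result on the circle}

\begin{proof}[Proof of Theorem~\ref{circle}]
Necessity follows by applying Lemma~\ref{sets}(3) to scalar functions. For sufficiency, duality and Lemma~\ref{sets}(2) allow us to assume $r\ge2$. By density it is enough to consider $f$ as above.

Proposition~\ref{ultra} and Lemma~\ref{mean} give
\[
 \int_{S^1}\Omega(0,y)\,dy\le\int_{S^1}\Omega(x,0)\,dx,
\]
where the measures are normalized. As $\varepsilon\to0$, the left side tends to $\norm{P_zf}_{L_q(\T;\mathcal S_r)}^p$ and the right side tends to $\norm f_{L_p(\T;\mathcal S_r)}^p$. The scalar statement is the case $n=1$.
\end{proof}

\appendix

\section{A mean value identity}\label{app}
The following is an inhomogeneous form of \'Asgeirsson's mean value theorem \cite{Asgeirsson} on $\R^2\times\R^2$. What matters for us is that the measure on the right is positive. All spheres carry their invariant probability measures.

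\begin{lemma}\label{mean}
Let $\Omega\in C^2(\R^2\times\R^2)$, and write points of $S^3$ as $\omega=(\omega_1,\omega_2)\in\R^2\times\R^2$. Then
\[
 \int_{S^1}\Omega(x,0)\,dx-\int_{S^1}\Omega(0,y)\,dy
 =\frac14\int_0^1\!\int_{S^3}(\Delta_x\Omega-\Delta_y\Omega)\bigl(\sqrt t\,\omega_1,\sqrt{1-t}\,\omega_2\bigr)\,d\omega\,dt.
\]
\end{lemma}

\begin{proof}
Both sides are continuous in the $C^2$-norm on the closed unit ball. By approximation and Fourier inversion, it suffices to take $\Omega=e^{i(\xi\cdot x+\eta\cdot y)}$.

Let $\varphi(\rho)=J_0(\sqrt\rho)$, where $J_\nu$ is the Bessel function. The left side equals $\varphi(|\xi|^2)-\varphi(|\eta|^2)$. The Fourier transform of the measure on $S^3$ at $\zeta\in\R^4$ is $2J_1(|\zeta|)/|\zeta|=-4\varphi'(|\zeta|^2)$. The right side therefore equals
\[
 (|\xi|^2-|\eta|^2)\int_0^1\varphi'\bigl(t|\xi|^2+(1-t)|\eta|^2\bigr)\,dt
 =\varphi(|\xi|^2)-\varphi(|\eta|^2).\qedhere
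\]
\end{proof}

\end{document}
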